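\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=black,citecolor=black}

\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\mult}{mult}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\bir}{\dashrightarrow}
\newcommand{\rddown}[1]{\left\lfloor{#1}\right\rfloor}

\title[Log minimal models and Zariski decompositions]
{Log minimal models and Zariski decompositions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Birkar and Hu proved that a projective log canonical pair $(X,B)$ has a
log minimal model whenever $K_X+B$ acquires, on some resolution, a
Nakayama-Zariski decomposition whose positive part is nef. We give a
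short proof of this theorem, real coefficients included, which uses one
finite run of the minimal model program for a klt pair with big
boundary. Their result on Fujita and CKM Zariski decompositions is
recovered as a consequence.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, the ground field is algebraically closed of characteristic
zero. A log minimal model of a projective log canonical (lc) pair
$(X,B)$ gives rise to a Zariski decomposition of $K_X+B$ on a
resolution. Birkar and Hu \cite[Theorem 1.1]{BH} showed that one can
also go the other way, without assuming anything about the log minimal
model program (LMMP) in lower dimension. The aim of this paper is to give
a simpler proof of their theorem:

\begin{thm}\label{t-main-1}
Suppose that $(X,B)$ is a projective lc pair, that $K_X+B$ is
pseudo-effective, and that $P_\sigma(h^*(K_X+B))$ is nef for some
resolution $h\colon V\to X$. Then $(X,B)$ admits a log minimal model.
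\end{thm}

Here $B$ is an $\R$-divisor and $P_\sigma$ denotes the positive part of
the Nakayama-Zariski decomposition. The definitions are recalled in
Section \ref{s-prelim} and the theorem is proved in Section \ref{s-NZD}.

The second theorem of \cite{BH} then needs no further LMMP. We deduce it
in Section \ref{s-FCKM}:

\begin{thm}\label{t-main-2}
For a projective lc pair $(X,B)$ with $K_X+B$ big, each of the
conditions below implies the other two:

(1) the pullback of $K_X+B$ to some resolution has a Fujita-Zariski
decomposition;

(2) the pullback of $K_X+B$ to some resolution has a CKM-Zariski
decomposition;

(3) $(X,B)$ admits a log minimal model.
\end{thm}

We keep the strategy of \cite{BH}: add a large multiple of the positive
part $P$ to the log divisor, so that the LMMP leaves $P$ untouched and
contracts the negative part. The difficulty is that $P$ has real
coefficients, so its degrees on curves need not be discrete. In
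\cite[Section 2 and Theorem 3.2]{BH}, $P$ is written as a combination of
$\Q$-divisors with $\Q$-linearly independent coefficients, chosen with
the help of a polytope of lc boundaries. From this one derives a gap
above zero for the degrees of $P$ on the relevant extremal curves of
minimal degree. Jang \cite[Section 4]{Jang} and Hu \cite[Lemma 3.8]{Hu}
also use such a decomposition and gap, the latter in the most streamlined
form known to us. The versions for generalised pairs in
\cite[Lemma 3.22]{HL} and \cite[Theorem 5.18]{TX} assume that $P$ is a
positive combination of nef Cartier divisors.

We replace that argument by the following observation, in which nothing
is assumed to be nef.

\begin{lem}\label{l-two-sided}
Let $(W,\Theta)$ be a projective $\Q$-factorial klt pair of dimension
$d$ and let $L$ be a Cartier divisor. Suppose that there are klt pairs
$(W,\Theta^+)$ and $(W,\Theta^-)$ with
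$\Theta^\pm\sim_\R\Theta\pm 2dL$. Then every LMMP on $K_W+\Theta$ is
$L$-trivial.
\end{lem}

To apply the lemma, we round suitable multiples of $P$ to Cartier
divisors. The rounding errors fit into the boundary with either sign, and
the rounded divisors span a vector space containing $P$. This is done in
Section \ref{s-trivial}. It requires no rational decomposition,
polytope, curves of minimal degree, or gap estimate.

Two further choices shorten the rest of the proof. First, we pick the
boundary on the resolution so that the output of the LMMP is already a
log minimal model of $(X,B)$. Thus an irrational negative part is not a
separate case, and no second model has to be compared with the first.
Second, we fix a small ample divisor in advance. Thus we never run a
possibly infinite LMMP for a polarized pair, and we do not follow
$P_\sigma$ along the LMMP. From Nakayama's theory, Theorem
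\ref{t-main-1} uses only the definition of the decomposition. From
minimal model theory it uses the standard facts listed in Section
\ref{s-prelim}, on which the earlier proofs also rely.

Several ideas are borrowed. Using the length of extremal rays to make an
LMMP trivial on a \emph{nef} divisor is a familiar device of Kawamata and
Shokurov; see \cite{Ka-flops} and \cite[Section 3]{B-II}. Diophantine
approximation of divisors goes back to Shokurov's work on flips; see
\cite[Section 8]{HM}. Absorbing perturbations of $P$ into the fractional
part of the boundary comes from \cite{BH}, and the hypothesis of Lemma
\ref{l-P-trivial} is essentially that of \cite[Lemma 3.8]{Hu}. A single
boundary on a resolution is used in the anticanonical setting of
\cite{Jang}. A fixed small perturbation is used to contract the negative
part in \cite[Lemma 2.5]{HuLiu}, where $P$ is semi-ample. What we have
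not seen elsewhere is the two-sided Lemma \ref{l-two-sided} and its
combination with rounding.

Recent preprints announce the existence of minimal models with no
hypothesis on Zariski decompositions; see \cite{OAI} for rational
boundaries and \cite{HuLiu} for real ones. They rest on much deeper input
and are not used here.

\section{Preliminaries}\label{s-prelim}

Varieties are normal and projective, and divisors are $\R$-divisors
unless they are called Cartier. Canonical divisors on birational
varieties are chosen compatibly. For a birational map $W\bir Y$ and a
divisor $D$ on $W$, we write $D_Y$ for the birational transform.\\

\textbf{Pairs and log minimal models.}
In a pair $(X,B)$, the divisor $B$ is a \emph{boundary}, meaning that its
coefficients lie in $[0,1]$, and $K_X+B$ is $\R$-Cartier. We write
$a(\Gamma,X,B)$ for log discrepancies and follow \cite{KM} for
singularities.

Given a birational map $X\bir Y$, in the boundary of $Y$ we also count
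the extracted divisors: we let $B^Y$ be the sum of the birational
transform of $B$ and all the prime divisors on $Y$ that are
exceptional$/X$. As in \cite{BH}, $(Y,B^Y)$ is a \emph{log minimal
model} of $(X,B)$ when

$\bullet$ $(Y,B^Y)$ is $\Q$-factorial dlt and $K_Y+B^Y$ is nef, and

$\bullet$ $a(\Gamma,X,B)<a(\Gamma,Y,B^Y)$ whenever $\Gamma$ is a prime
divisor on $X$ that is exceptional$/Y$.\\

\textbf{Standard facts on the LMMP.}
An LMMP is \emph{$D$-trivial} if, at each step, the transform of $D$ has
degree zero on the contracted ray. Let $(W,\Theta)$ be a $\Q$-factorial
klt pair of dimension $d$.

(a) Every $(K_W+\Theta)$-negative extremal ray $R$ is generated by a
curve $C$ with $(K_W+\Theta)\cdot C\ge-2d$. A Cartier divisor of degree
zero on $R$ is linearly equivalent to the pullback of a Cartier divisor
under the contraction of $R$. See \cite{Ka-length} and
\cite[Theorem 1.1]{Fujino}.

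(b) Divisorial contractions and flips in the LMMP of a $\Q$-factorial klt
(resp.\ dlt) pair preserve that property. Let $W\bir Y$ be a finite
sequence of such steps for $K_W+\Theta$, with common resolution
$p\colon U\to W$, $q\colon U\to Y$. By the negativity lemma,
$p^*(K_W+\Theta)-q^*(K_Y+\Theta_Y)$ is effective and exceptional$/Y$,
and $p^*D=q^*D_Y$ if the steps are $D$-trivial. See
\cite[Sections 3.7 and 3.8]{KM}.

(c) Suppose that $\Theta$ and $K_W+\Theta$ are big and that $A$ is ample.
Then the LMMP on $K_W+\Theta$ with scaling of a general divisor
$\R$-linearly equivalent to a large multiple of $A$ terminates with a
model $Y$ on which $K_Y+\Theta_Y$ is semi-ample
\cite[Corollaries 1.4.2 and 3.9.2]{BCHM}. By the definition of scaling,
the transform of $A$ is positive on each contracted ray.

(d) If $(W,\Delta)$ is a log smooth pair and $A$ is ample, then
$\Delta+A$ is $\R$-linearly equivalent to a klt boundary. Indeed, write
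it as $(1-\delta)\Delta+(A+\delta\Delta)$ with $0<\delta\ll1$ and apply
Bertini's theorem to the ample second summand.\\

\textbf{The Nakayama-Zariski decomposition.}
Let $D$ be a pseudo-effective divisor on a smooth variety $V$. For a
prime divisor $\Gamma$ and an ample divisor $A$, put
$$
\sigma_\Gamma(D)=\lim_{\epsilon\to0^+}
\inf\{\mult_\Gamma M\mid 0\le M\sim_\R D+\epsilon A\}.
$$
This does not depend on $A$ and vanishes for all but finitely many
$\Gamma$ \cite[Chapter III, \S1]{Nakayama}. One sets
$N_\sigma(D)=\sum\sigma_\Gamma(D)\Gamma$ and
$P_\sigma(D)=D-N_\sigma(D)$. If $H$ is nef and $\eta>0$, then for all
sufficiently small $\epsilon>0$,
\begin{equation}\label{e-sigma}
0\le M\sim_\R D+\epsilon H
\quad\Longrightarrow\quad M\ge(1-\eta)N_\sigma(D).
\end{equation}
To see this, add to $M$ an effective divisor $\sim_\R\epsilon A$ sharing
no component with $N_\sigma(D)$, and apply the definition with the ample
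divisor $H+A$.

\section{$P$-trivial LMMP}\label{s-trivial}

\begin{proof}(of Lemma \ref{l-two-sided})
Let $R$ be the ray contracted at the first step, and suppose that
$L\cdot R\neq0$. The hypothesis is symmetric in $\pm L$, so we may assume
that $L\cdot R<0$. Then $(K_W+\Theta^+)\cdot R<0$. Since $L$ is Cartier,
the curve $C$ given by (a) for $(W,\Theta^+)$ satisfies
$$
-2d\le(K_W+\Theta^+)\cdot C=(K_W+\Theta)\cdot C+2d\,L\cdot C<-2d,
$$
a contradiction. So $L\cdot R=0$.

Let $W\bir W'$ be the divisorial contraction or flip of $R$, if there is
one. By (a), $L$ comes from a Cartier divisor on the base of the
contraction, hence $L_{W'}$ is Cartier. Moreover, $W\bir W'$ is also a
step of an LMMP on each of $K_W+\Theta^\pm$, so the pairs
$(W',\Theta^\pm_{W'})$ are klt by (b). Thus the hypothesis holds on $W'$
and we continue by induction.
\end{proof}

\begin{lem}\label{l-P-trivial}
Let $(W,\Delta)$ be a log smooth pair and let $P$ be a nef divisor.
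Suppose that every prime divisor with non-integral coefficient in $P$ has
coefficient in $(0,1)$ in $\Delta$. Then there is $\alpha_0\ge 0$ with
the following property. If $\alpha\ge\alpha_0$, $A$ is ample, and
$\Theta\sim_\R\Delta+\alpha P+A$ is a klt boundary, then every LMMP on
$K_W+\Theta$ is $P$-trivial.
\end{lem}

\begin{proof}
Put $d=\dim W$. By Dirichlet's approximation theorem, there are positive
integers $m_1,m_2,\dots$ such that the coefficients of $m_iP$ are within
$1/i$ of integers. Round them to the nearest integers to get Cartier
divisors
$$
L_i=m_iP+G_i,\qquad G_i\to0.
$$
Each $G_i$ is supported where $\Delta$ has coefficients in $(0,1)$. So,
after dropping finitely many terms, all the $\Delta\pm2dG_i$ are
boundaries with the same support as $\Delta$.

The $L_i$ are supported on $\Supp P$. Their real span is therefore
finite-dimensional, hence closed, so it contains $P=\lim L_i/m_i$. Choose
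$n$ such that $P$ is a real linear combination of $L_1,\dots,L_n$, and
put $\alpha_0=2d\max\{m_1,\dots,m_n\}$. For $i\le n$, the divisor
$$
\Theta\pm2dL_i\sim_\R(\Delta\pm2dG_i)+\big((\alpha\pm2dm_i)P+A\big)
$$
is a log smooth boundary plus an ample divisor. By (d) and Lemma
\ref{l-two-sided}, every LMMP on $K_W+\Theta$ is $L_i$-trivial for all
$i\le n$. Hence it is $P$-trivial.
\end{proof}

\section{Nef Nakayama-Zariski decompositions}\label{s-NZD}

Let $(X,B)$ and $h\colon V\to X$ be as in Theorem \ref{t-main-1}. Take a
resolution $W\to V$, write $f\colon W\to X$ for the composite, and let
$P$ and $N$ be the pullbacks to $W$ of the positive and negative parts of
$h^*(K_X+B)$. Thus
$$
f^*(K_X+B)=P+N,\qquad P\text{ nef},\qquad N\ge0.
$$
We choose $W$ so that $N$, the birational transform of $B$ and the
exceptional divisors of $f$ together have simple normal crossing support.

The next lemma is the only place where we use that $N$ comes from
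$N_\sigma$. It is a variant of
\cite[Lemmas III.1.8 and III.5.14]{Nakayama}, which we prove directly.

\begin{lem}\label{l-fixed}
Let $F\ge0$ be a divisor on $W$, each component of which is a component
of $N$ or is exceptional$/X$. For every $t\gg0$ there is an ample divisor
$A$ such that every effective $M\sim_\R tP+F+A$ satisfies
$\Supp F\subseteq\Supp M$.
\end{lem}

\begin{proof}
As $t\gg0$, we have $F\le tN+E$ for some $E\ge0$ exceptional$/X$. Take an
ample divisor $H$ on $X$. Since $f^*H$ is big, $f^*H\sim_\R A_0+G$ with
$A_0$ ample and $G\ge0$. We show that $A=\epsilon A_0$ works for small
$\epsilon>0$. If $0\le M\sim_\R tP+F+\epsilon A_0$, then
$$
M':=M+(tN+E-F)+\epsilon G\sim_\R f^*\big(t(K_X+B)+\epsilon H\big)+E
$$
and $M'\ge0$. Being $\R$-linearly equivalent to a pullback, $M'-E$ is the
pullback of its pushdown $f_*M'$, and
$0\le f_*M'\sim_\R t(K_X+B)+\epsilon H$.

Fix $\eta>0$. Apply \eqref{e-sigma} to $\frac1th^*f_*M'$ on $V$ and pull
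back to $W$. For all small $\epsilon$, independently of $M$, we get
$M'-E\ge t(1-\eta)N$, that is,
$$
M\ge F-t\eta N-\epsilon G.
$$
If we take $\eta$ small and then $\epsilon$ small, the right hand side
has positive coefficient along every component of $F$.
\end{proof}

\begin{proof}(of Theorem \ref{t-main-1})
\emph{Step 1.} We choose a boundary on $W$. Put $\Lambda=P-K_W$, so that
for every prime divisor $\Gamma$ on $W$,
\begin{equation}\label{e-lambda}
\mult_\Gamma\Lambda=1-a(\Gamma,X,B)-\mult_\Gamma N.
\end{equation}
Let $S$ be the reduced divisor consisting of the components of $N$ and
the exceptional$/X$ prime divisors $\Gamma$ with $a(\Gamma,X,B)>0$. Since
$(X,B)$ is lc, the coefficients of $\Lambda$ along $S$ are less than $1$.
For $\Gamma$ not in $S$, the coefficient is $1$ if $\Gamma$ is
exceptional$/X$, and is its coefficient in $B$ otherwise.

Let $\Delta$ be obtained from $\Lambda$ by strictly increasing each
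coefficient along $S$ to a number in $(0,1)$. Then $(W,\Delta)$ is a log
smooth pair and
$$
K_W+\Delta=P+F,\qquad F\ge0,\qquad \Supp F=S.
$$
The hypothesis of Lemma \ref{l-P-trivial} holds: along $S$ the
coefficients of $\Delta$ lie in $(0,1)$, and elsewhere they differ from
those of $P$ by integers.

\emph{Step 2.} We run the LMMP. Fix $\alpha\ge\alpha_0$ so large that
Lemma \ref{l-fixed} applies with $t=1+\alpha$, and let $A$ be the ample
divisor it provides. By (d) there is a klt boundary
$\Theta\sim_\R\Delta+\alpha P+A$. Both $\Theta$ and
$$
K_W+\Theta\sim_\R(1+\alpha)P+F+A
$$
are big. Let $W\bir Y$ be the LMMP on $K_W+\Theta$ given by (c), and let
$p\colon U\to W$, $q\colon U\to Y$ be a common resolution. The LMMP is
$P$-trivial by Lemma \ref{l-P-trivial}. Hence $p^*P=q^*P_Y$, and $P_Y$ is
nef.

On each contracted ray, the transforms of $K_W+\Theta$, $P$ and $A$ are
respectively negative, zero and positive. So the transforms of
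$K_W+\Delta$ and of $F$ are negative on it. It follows that
$(Y,\Delta_Y)$ is $\Q$-factorial dlt, and that every divisor contracted
by $W\bir Y$ is a component of $S$.

Conversely, every component of $S$ is contracted. Indeed, as
$K_Y+\Theta_Y$ is semi-ample, there is an effective
$M_Y\sim_\R K_Y+\Theta_Y$ sharing no component with $S_Y$. By (b), $M_Y$
is the birational transform of the effective divisor
$$
M=p_*\big(q^*M_Y+p^*(K_W+\Theta)-q^*(K_Y+\Theta_Y)\big)\sim_\R K_W+\Theta.
$$
By the choice of $A$, the support of $M$ contains $S$. Hence $S_Y=0$.

\emph{Step 3.} We check the definition. The prime divisors on $Y$ are
exactly the transforms of the prime divisors on $W$ that are not in $S$.
By Step 1, this gives $\Delta_Y=\Lambda_Y=B^Y$. So $(Y,B^Y)$ is
$\Q$-factorial dlt and $K_Y+B^Y=P_Y$ is nef.

Let $\Gamma$ be a prime divisor on $X$ that is exceptional$/Y$. Regarded
as a divisor on $W$, it lies in $S$ and is not exceptional$/X$, so it is
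a component of $N$. From $q^*(K_Y+B^Y)=p^*P=p^*(K_W+\Lambda)$ and
\eqref{e-lambda} we obtain
$$
a(\Gamma,Y,B^Y)=1-\mult_\Gamma\Lambda
=a(\Gamma,X,B)+\mult_\Gamma N>a(\Gamma,X,B).
$$
Thus $(Y,B^Y)$ is a log minimal model of $(X,B)$.
\end{proof}

\section{Fujita and CKM decompositions of big divisors}\label{s-FCKM}

Let $D=P+N$ on a smooth variety $V$, with $P$ nef and $N\ge0$. This is a
\emph{Fujita-Zariski decomposition} if $P'\le g^*P$ for every birational
morphism $g\colon W\to V$ and every nef $P'\le g^*D$. It is a
\emph{CKM-Zariski decomposition} if
$H^0(V,\rddown{mP})=H^0(V,\rddown{mD})$ for all $m\in\N$. Equivalently,
$M\ge mN$ whenever $0\le M\sim mD$, where $\sim$ means that the
difference is the divisor of a rational function. Both notions are stable
under birational pullback, so nothing is lost by working on resolutions.
The comparisons between decompositions below are well known (cf.\
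\cite[Section 5]{BH}), and we include them for completeness.

\begin{proof}(of Theorem \ref{t-main-2})
Write $D$ for the pullback of $K_X+B$ to the resolution $V$ in question.

(1)$\implies$(2). Let $D=P+N$ be a Fujita-Zariski decomposition and let
$0\le M\sim mD$. Resolving the base locus of $|\rddown{mD}|$ by
$g\colon W\to V$, we get $g^*(mD)=Q+Z$ with $Q$ base point free and
$0\le Z\le g^*M$. Then $Q\le mg^*P$, so $Z\ge mg^*N$ and $M\ge mN$.

(2)$\implies$(3). Let $D=P+N$ be a CKM-Zariski decomposition. As $D$ is
big, $\sigma_\Gamma(D)$ is the infimum of $\frac1m\mult_\Gamma M$ over
all $m\in\N$ and $0\le M\sim mD$ \cite[Lemma III.1.4]{Nakayama}. Hence
$N_\sigma(D)\ge N$. The reverse inequality holds because $P$ is nef. So
$P_\sigma(D)=P$ and Theorem \ref{t-main-1} applies.

(3)$\implies$(1). Let $(Y,B^Y)$ be a log minimal model, and let $V$ be a
common resolution with morphism $q\colon V\to Y$. Put $P=q^*(K_Y+B^Y)$
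and $N=D-P$. Then $N$ is anti-nef$/X$ and its pushdown to $X$ is
effective, so $N\ge0$ by the negativity lemma. On the other hand, every
prime divisor $\Gamma$ on $Y$ satisfies
$a(\Gamma,Y,B^Y)\le a(\Gamma,X,B)$, so $q_*N\le 0$. Hence $N$ is
exceptional$/Y$. Now let $g\colon W\to V$ be birational and let
$P'\le g^*D$ be nef. Then $g^*P-P'$ is anti-nef$/Y$, and its pushdown to
$Y$ is effective because it is $\ge-g^*N$. The negativity lemma gives
$P'\le g^*P$.
\end{proof}

\end{document}
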